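\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremWONum}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\kk}{{\sf k}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title{Recovering a Gorenstein Zero-dimensional Scheme\\ from a Dual Form: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Y.~H. Cho and A. Iarrobino proved that a general form of high enough degree $j$, apolar to a locally Gorenstein zero-dimensional subscheme $\Z$ of $\mathbb P^n$, has the largest Hilbert function that $\Z$ allows, and determines $\Z$. This note derives their theorem from the definitions, in every characteristic. The local socle degrees drop out of the bounds on $j$, and the resulting bounds are sharp.
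\par The tools are two lemmas, each proved in a few lines. No generators of inverse systems are constructed.\footnote{{\bf 2020 Mathematics Subject Classification}: Primary: 14N05; Secondary: 13D40, 13H10.\par
{\bf keywords}: Macaulay inverse system, zero-dimensional scheme, Gorenstein Artin algebra, socle, Hilbert function.}
\end{abstract}

\section{Introduction.}
We consider a locally Gorenstein zero-dimensional subscheme $\Z$ of $\mathbb P^n$ over an algebraically closed field $\kk$, with saturated ideal $I_\Z\subset R=\kk[x_1,\ldots,x_{n+1}]$ and inverse system $L_\Z$. Each dual form $F\in (L_\Z)_j$ satisfies $I_\Z\subset \Ann(F)$. The main theorem of Y.~H. Cho and A. Iarrobino \cite[Theorem 3.3]{CI} says that for $j$ large and $F$ general, the two ideals agree in enough degrees to determine both $\Z$ and the Hilbert function of $R/\Ann(F)$. Our aim is a short proof.

The idea is as follows. Let $A$ be the affine coordinate ring of $\Z$, and let $\tau$ be the least degree in which every element of $A$ is the restriction of a form. When $j\ge\tau$, an element $F$ of $(L_\Z)_j$ is a linear function on $A$. A general one is nonzero on the socle of each local ring of $\Z$. Now any nonzero element of $A$ has a multiple spanning one of these socles, and the multiplier can be represented by a form of any degree at least $\tau$. So no form outside $I_\Z$ of degree at most $j-\tau$ annihilates $F$.

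In Section \ref{dual} we prove this, along with the usual bound on the degrees of the generators of $I_\Z$. In Section \ref{recover} we deduce the theorem and show by examples that its bounds cannot be lowered. The proofs use no result from the works cited.

\subsection{Dual forms of Gorenstein schemes.}
\subsubsection{Earlier work.}
For smooth $\Z$ the theorem is due to M. Boij \cite{Bo}. A. Iarrobino and V. Kanev treated smooth schemes and conic local schemes \cite[Theorem 5.3E, Lemma 6.1]{IK}. Cho and Iarrobino reach the general case by building explicit generators of $L_\Z$. They homogenize a local dual generator at a coordinate point, move it to an arbitrary point by a comparison theorem, and then separate the contributions of the components of $\Z$. That description of $L_\Z$ has its own interest, and we do not recover it.

W. Buczy\'nska and J. Buczy\'nski recover an apolar scheme from $\Ann(F)$ over $\mathbb C$ when $j\ge 2\deg\Z$, using Macaulay's growth bound and Gotzmann's persistence theorem \cite[Theorem 1.6]{BB}. The closest later work that we know is by E. Barrilli, B. Mourrain and D. Taufer \cite[Introduction, Theorems 5.6 and 5.8]{BMT}. In characteristic zero they describe the scheme of a generalized additive decomposition of $F$ as the annihilator of a polynomial-exponential series. When $j\ge 2\tau+1$ they show that it is the unique minimal apolar scheme, and that its degree is the rank of the middle catalecticant. Thus in that setting a bound depending only on $\tau$ is already known. To reach the theorem of \cite{CI} by this route one must also give a general $F\in(L_\Z)_j$ a decomposition whose scheme is $\Z$. The proof below needs neither decompositions nor series, and it includes the case $j=2\tau$ and positive characteristic.

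Our ingredients are all familiar. That a finite Gorenstein algebra carries a linear function vanishing on no nonzero ideal belongs to the theory of Frobenius algebras \cite{Na}. M. Kreuzer, L.~N. Long and L. Robbiano use such functions, together with the degree filtration of $A$, to study the Cayley--Bacharach property; our elements $e_p$ are their \emph{separators} \cite[\S\S 3, 5]{KLR}. Our condition on $F$ amounts to asking that it be apolar to no proper subscheme of $\Z$, a condition found in \cite{BGL} and \cite[\S 2]{BB}. Forms are treated as linear functions on an affine algebra in \cite{BBM}. For smooth $\Z$, Lemma \ref{key} is the standard comparison of a catalecticant with a Vandermonde matrix (see \cite[Lemma 2.15]{MO}). Our contribution is the direct passage from these ideas to the whole theorem.

\subsubsection{Main result.}
Let $H_\Z$ and $H_F$ be the Hilbert functions of $R/I_\Z$ and $R/\Ann(F)$. Put $s=\deg\Z$ and $\tau=\min\{i\mid H_\Z(i)=s\}$, and let
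\[
\Sym(H_\Z,j)_i=H_\Z(\min\{i,j-i\}).
\]
We will prove the following as Theorem \ref{main}.

\begin{theoremWONum}{\sc Recovery from one dual form.}
Suppose that $\Z$ is locally Gorenstein and $j\ge\tau$. Every $F\in(L_\Z)_j$ outside a finite union of hyperplanes, one for each point of $\Z$, has these properties.
\begin{enumerate}[\rm(i)]
\item $H_F=\Sym(H_\Z,j)$, provided that $j\ge 2\tau-1$.
\item $\Ann(F)_i=(I_\Z)_i$ and $R_{j-i}\circ F=(L_\Z)_i$ for $0\le i\le j-\tau$.
\item $\Z$ is determined by $\Ann(F)$, provided that $j\ge 2\tau+1$, or that $j\ge 2\tau$ and $I_\Z$ is generated in degrees at most $\tau$.
\end{enumerate}
\end{theoremWONum}

In \cite{CI} the characteristic is zero or greater than $j$, and each part assumes
\[
j\ge\beta=\tau+\max\{\tau,\alpha\},
\]
where $\alpha$ is the largest socle degree of a local ring of $\Z$. Since $\beta\ge 2\tau$, parts (i) and (iii) above contain the corresponding parts there. They also give the replacement of $\beta$ by $2\tau$ that is raised as a possibility after \cite[Remark 3.4]{CI}.

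Part (ii) is printed in \cite{CI} with the range $\tau\le i\le j-\alpha$, and is proved there for $\tau\le i\le j-\max\{\tau,\alpha\}$. Our range contains the latter. The printed range needs this correction when $\alpha<\tau$: in each degree that it includes and ours does not, the equality fails for every $F$ (Example \ref{range}).

\subsection{Notation and conventions.}
The characteristic of $\kk$ is arbitrary, $\Z$ is nonempty, and we write $I=I_\Z$. A \emph{dual form} of degree $j$ is an element of $\Gamma_j=\Hom_\kk(R_j,\kk)$. Contraction by $h\in R_i$ is defined by $(h\circ F)(g)=F(hg)$ for $g\in R_{j-i}$, and $\Ann(F)$ is the annihilator of $F$ under this action. The inverse system of $\Z$ has components $(L_\Z)_j=I_j^\perp\subset\Gamma_j$. As $I$ is an ideal, $I\subset\Ann(F)$ whenever $F\in (L_\Z)_j$.

For $0\le i\le j$, the pairing $(h,g)\mapsto F(hg)$ on $R_i\times R_{j-i}$ has left kernel $\Ann(F)_i$ and right kernel $\Ann(F)_{j-i}$. Hence, by linear algebra,
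\begin{equation}\label{pairing}
H_F(i)=H_F(j-i)\qquad\text{and}\qquad R_{j-i}\circ F=(\Ann(F)_i)^\perp .
\end{equation}

\section{Dual forms as linear functions on the affine ring.}\label{dual}
Fix a linear form $z$ that vanishes at no point of $\Z$. Let $A$ be the coordinate ring of $\Z$ in the chart $z\ne0$. It has dimension $s$, and is the product of the Artin local rings $(A_p,m_p)$ at the points $p$ of $\Z$.

For $h\in R_d$ let $\bar h\in A$ be the restriction of $h/z^d$ to $\Z$. Then $\overline{hg}=\bar h\bar g$ and $\bar z=1$. By the definition of the ideal of a subscheme, $\bar h=0$ exactly when $h\in I$. So the image $\overline{R_d}\subset A$ has dimension $H_\Z(d)$, and $\overline{R_d}=\overline{zR_d}\subset\overline{R_{d+1}}$. Therefore
\begin{equation}\label{onto}
\overline{R_d}=A\quad\text{for all } d\ge\tau .
\end{equation}
In particular, for $j\ge\tau$ we have $R_j/I_j\cong A$, and the formula
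\[
F(h)=\lambda(\bar h),\qquad h\in R_j,
\]
identifies the dual forms $F\in(L_\Z)_j$ with the linear functions $\lambda:A\to\kk$.

To say that $\Z$ is \emph{locally Gorenstein} means that for each $p$ the socle $(0:_{A_p}m_p)$ is a line $\kk e_p\subset A_p\subset A$.

\begin{definition}
Let $\Z$ be locally Gorenstein and $j\ge\tau$. We call $F\in(L_\Z)_j$ \emph{nondegenerate} if $\lambda(e_p)\neq0$ for every point $p$ of $\Z$.
\end{definition}

\noindent Each point excludes one hyperplane, so the nondegenerate forms are a dense open subset of $(L_\Z)_j$.

\begin{lemma}\label{key}{\sc Multiplying into the socle.}
If $F\in(L_\Z)_j$ is nondegenerate, then $\Ann(F)_i=I_i$ for $0\le i\le j-\tau$.
\end{lemma}
\begin{proof}
Let $h\in R_i\setminus I_i$, so that $\bar h\neq0$. Choose $p$ with $\bar hA_p\ne0$, and then the largest $r\ge0$ with $\bar h\,m_p^r\ne0$. This subspace of $A_p$ is killed by $m_p$, so it is $\kk e_p$. Thus $e_p\in\bar hA$. Since $j-i\ge\tau$, by \eqref{onto} there is $g\in R_{j-i}$ with $\bar h\bar g=e_p$. Then $F(hg)=\lambda(e_p)\ne0$, so $h\notin\Ann(F)$.
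\end{proof}

The next fact is well known (see \cite[Theorem 1.69]{IK}), and is needed only for part (iii). It too follows at once from \eqref{onto}.

\begin{lemma}\label{gen}{\sc Degrees of generators.}
The ideal $I$ is generated in degrees at most $\tau+1$.
\end{lemma}
\begin{proof}
Let $f\in I_d$ with $d\ge\tau+2$, and write $f=\sum_u x_ug_u$ with $g_u\in R_{d-1}$. By \eqref{onto} there are $h_u\in R_{d-2}$ with $\bar h_u=\bar g_u$. We have
\[
f=\sum_u x_u(g_u-zh_u)+z\sum_u x_uh_u .
\]
The forms $g_u-zh_u$ restrict to $0$, and $\sum_u x_uh_u$ restricts to $\bar f=0$. So they all lie in $I_{d-1}$, and $f\in R_1I_{d-1}$.
\end{proof}

\section{In which degrees does $F$ determine $\Z$?}\label{recover}
We first observe that Lemma \ref{key} accounts for every degree $i\ge\tau$ in which $\Ann(F)$ and $I$ can agree. We then prove the theorem, and test its hypotheses.

\begin{example}\label{range}{\it Degrees above $j-\tau$.}
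Let $F$ be any element of $(L_\Z)_j$, and suppose that $\tau\le i\le j$ and $i>j-\tau$. By \eqref{pairing},
\[
H_F(i)=H_F(j-i)\le H_\Z(j-i)<s=H_\Z(i),
\]
so $\Ann(F)_i\ne I_i$. For instance, two reduced points have $\tau=1$, $\alpha=0$ and $\beta=2$. Here $i=j=2$ satisfies $\tau\le i\le j-\alpha$, yet $H_F(2)\le1$ and $H_\Z(2)=2$.
\end{example}

\subsection{Proof of the main result.}

\begin{theorem}\label{main}{\sc Recovery from one dual form.}
Let $\Z\subset\mathbb P^n$ be zero-dimensional and locally Gorenstein, of degree $s$. Let $j\ge\tau$, and let $F\in(L_\Z)_j$ be nondegenerate.
\begin{enumerate}[\rm(i)]
\item If $j\ge2\tau-1$, then $H_F=\Sym(H_\Z,j)$.
\item For $0\le i\le j-\tau$ we have $\Ann(F)_i=I_i$ and $R_{j-i}\circ F=(L_\Z)_i$.
\item Suppose that $j\ge2\tau+1$, or that $j\ge2\tau$ and $I$ is generated in degrees at most $\tau$. Then $I$ is generated by the forms in $\Ann(F)$ of degree at most $\lceil j/2\rceil$, so $\Ann(F)$ determines $\Z$. Moreover, $\Z$ is the only zero-dimensional scheme of degree at most $s$ whose ideal lies in $\Ann(F)$.
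\end{enumerate}
\end{theorem}
\begin{proof}
Part (ii) is Lemma \ref{key} together with \eqref{pairing}.

For (i), if $0\le i\le j/2$ then $j-i\ge\lceil j/2\rceil\ge\tau$, so $H_F(i)=H_\Z(i)$ by (ii). The symmetry in \eqref{pairing} gives the other values.

For (iii), put $c=\lceil j/2\rceil$. Since $j\ge 2\tau$ we have $\tau\le c\le j-\tau$, so $\Ann(F)$ and $I$ agree in degrees at most $c$. These degrees generate $I$: in the first case by Lemma \ref{gen}, as $c\ge\tau+1$, and in the second by hypothesis. Also $j$ is the top degree of $R/\Ann(F)$, so $\Ann(F)$ determines $c$, and hence $I$.

Finally, let $\Y$ be zero-dimensional of degree at most $s$, with $I_\Y\subset\Ann(F)$. Then $(I_\Y)_c\subset I_c$, so $s=H_\Z(c)\le H_\Y(c)\le\deg\Y\le s$. Hence $(I_\Y)_c=I_c$ and $\deg\Y=s$. As $I_c$ cuts out the scheme $\Z$, we get $\Y\subset\Z$, and equality of degrees gives $\Y=\Z$.
\end{proof}

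\begin{remark}{\it Why the socle degree does not enter.}
The exponent $r$ in the proof of Lemma \ref{key} may be as large as $\alpha$. But the multiplier is an element of $A$, so it comes from a form of degree $\tau$, whatever its order of vanishing. The gain can be large. For $A=\kk[t]/(t^s)$, $s\ge3$, embedded by $(t:t^2:\ldots:t^{s-1}:1)$, we have $\tau=1$ and $\beta=s$, and a general apolar cubic already determines $\Z$.
\end{remark}

\subsection{Sharpness of the hypotheses.}

\begin{remark}{\it The conditions on $\Z$ and $F$ are necessary.}
Let $\Z$ be any zero-dimensional scheme, let $j\ge2\tau$, and suppose that $F\in(L_\Z)_j$ has $H_F=\Sym(H_\Z,j)$. Then $\Ann(F)_\tau=I_\tau$. Given a nonzero $e$ in the socle of $A_p$, write $e=\bar h$ with $h\in R_\tau\setminus I_\tau$. Since $h\circ F\neq0$, the function $\lambda$ is nonzero on $eA=\kk e$. So $\lambda$ is injective on each socle, which means that $\Z$ is locally Gorenstein and $F$ is nondegenerate. The Gorenstein conclusion is known from \cite[\S2]{BB}.
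\end{remark}

\begin{example}{\it Part (i) can fail for $j=2\tau-2$.}
Fix $m\ge2$, let $A=\kk[t]/(t^{2m+2})$, and embed its spectrum in $\mathbb P^{m+2}$ by
\[
(t:t^{m+1}:t^{m+2}:\ldots:t^{2m+1}:1),
\]
with $z$ the last coordinate. For $1\le d\le m$ the space $\overline{R_d}$ is spanned by $1,t,\ldots,t^d$ and the ideal $N=(t^{m+1})$. Thus $\tau=m$, and $V=\overline{R_{m-1}}$ has dimension $2m+1$. For any $F\in(L_\Z)_{2m-2}$, the value $H_F(m-1)$ is the rank of the bilinear form $\lambda(ab)$ on $V$. Since $N^2=0$, this form vanishes identically on the subspace $N$, whose dimension $m+1$ is more than half that of $V$. So the form is singular, and $H_F(m-1)<H_\Z(m-1)$.
\end{example}

\begin{example}{\it Recovery can fail for $j=2\tau$.}
This is the classical case of binary forms of even degree. Let $\Z\subset\mathbb P^1$ have degree $s\ge2$, so that $\tau=s-1$ and $I$ is generated in degree $\tau+1$. For $F\in(L_\Z)_{2\tau}$ we have $H_F(\tau+1)=H_F(\tau-1)\le\tau$, while $\dim_\kk R_{\tau+1}=\tau+2$. So $\Ann(F)_{\tau+1}$ contains a pencil. Its members define infinitely many locally Gorenstein schemes of degree $s$, each with ideal contained in $\Ann(F)$.
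\end{example}

\end{document}
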